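# Searching multidimensional Monge arrays in linear time

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a Las Vegas algorithm that finds all plane minima of an $n\times\cdots\times n$ Monge array in $O(n)$ expected time, in every fixed dimension $d$. This is optimal, and it improves the $O(n\log^{d-2}n)$ bound of Aggarwal and Park (1988). In particular, a submodular function on a product of a fixed number of chains can be minimized in linear expected time.

As an application, we find a maximum-perimeter or maximum-area $k$-gon inscribed in a convex $n$-gon in $O(kn)$ expected time. This removes the $n\log n$ term from the $O(kn+n\log n)$ bound of 1987. Like the Rotate-and-Kill technique of Jin, Zhu and Luo, our algorithm exploits the interleaving of optima.

## 1. Introduction

Let $X=X_1\times\cdots\times X_d$ be a product of finite, nonempty, totally ordered sets, and let $N=\sum_i|X_i|$. Order $X$ coordinatewise, and write $x\wedge y$ and $x\vee y$ for the coordinatewise minimum and maximum. An array $f:X\to\mathbb R$ is *Monge*, or submodular, if
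$$f(x\wedge y)+f(x\vee y)\le f(x)+f(y)\qquad\text{for all }x,y\in X.$$

The *plane-minima problem* asks, for every $a\in X_1$, for a minimizer of $f$ subject to $x_1=a$. The array is given implicitly, and evaluating an entry or comparing two entries takes unit time.

An array of dimension $k\ge3$ is *cycle-decomposable* if
$$f(x)=W_1(x_1,x_2)+W_2(x_2,x_3)+\cdots+W_k(x_k,x_1),$$
where each $W_t$ is a Monge matrix with constant-time access to its entries. Such an array is Monge.

### Previous results

**Arrays.** For $d=2$, the SMAWK algorithm of Aggarwal, Klawe, Moran, Shor and Wilber [1] takes linear time. For fixed $d\ge3$ and side length $n$, Aggarwal and Park [2] obtained $O(n\log^{d-2}n)$ time. For cycle-decomposable arrays they obtained $O(N\log N)$ time; see also [13]. We know of no later improvement to these bounds, even for $d=3$, with randomization, or for finding only the global minimum.

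**Polygons.** Boyce, Dobkin, Drysdale and Guibas [4] find an optimal inscribed $k$-gon in two phases. The first phase finds the best $k$-gon through a fixed vertex. The second searches the $k$-gons that interleave it.

With SMAWK, the phases take $O(kn)$ and $O(n\log n)$ time [1]. The first phase was accelerated in [3, 15], and recently to $O(n\log k)$ by Chi and Lian [7]. They obtain $O(n\log n)$ total time for the maximum-perimeter $k$-gon, for every $k$.

Linear time was known for the maximum-area triangle [6, 9, 10] and quadrilateral (see [14]). To our knowledge, $O(n\log n)$ was the best bound for every other fixed $k\ge 3$, including the maximum-perimeter triangle.

### New results

All our algorithms always return a correct answer. Expectations are over their own random bits, for a worst-case input.

**Theorem 1.** The plane minima of a $d$-dimensional Monge array can be found in $d^{O(d)}N$ expected time.

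For fixed $d$ this is optimal, even for finding only the global minimum. Let $X_i$ be a largest factor and choose $v\in X_i$ at random. The array that is $-1$ where $x_i=v$ and $0$ elsewhere is Monge, and finding its minimum takes $\Omega(N/d)$ expected evaluations.

**Theorem 2.** The minimum of a $k$-dimensional cycle-decomposable array can be found in $O(kN)$ expected time.

**Theorem 3.** Let $P$ be a strictly convex polygon whose $n$ vertices are given in order, and let $3\le k\le n$. In $O(kn)$ expected time one can find $k$ vertices of $P$ whose convex hull has maximum perimeter. The same holds for maximum area.

Theorems 2 and 3 use the real RAM, with square roots for the perimeter. Theorem 3 is linear for every fixed $k$, and it beats $O(n\log n)$ whenever $k=o(\log n)$.

### The idea

Rotate-and-Kill [9] exploits the fact that locally optimal triangles interleave, so that they lie along one monotone chain. The search follows this chain, and one test at the current position kills a whole row or column of candidates. The tests in [9] are designed separately for each geometric problem, and the authors remark that there seems to be no unified way to design them.

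We use a similar but general test, which runs along the chain of optima of a *random sample*. An unsampled hyperplane $x_t=v$ crosses this chain between two consecutive points. If it improves on neither of them, the whole hyperplane can be killed. Otherwise it improves on one contiguous stretch of the chain, which we find by moving outward from the crossing. All these computations have dimension $d-1$ and take place in boxes spanned by chain points. The boxes have linear expected total size.

The sampling analysis follows Clarkson and Shor [8], and the sample-and-filter recursion is in the spirit of [11]. Chan [5] used randomization for two-dimensional partial Monge matrices.

## 2. Interleaving

The only consequence of the Monge inequality needed for Theorem 1 is
$$f(x)<f(x\wedge y)\ \Longrightarrow\ f(x\vee y)<f(y).\tag{M}$$
The theorem therefore holds for every array satisfying (M), including the quasi-submodular functions of [12].

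A *grid* is a product $Y=Y_1\times\cdots\times Y_d$ of nonempty subsets $Y_i\subseteq X_i$. We call the elements of $Y_1$ *rows*. For $v\in Y_i$, let $Y[i{=}v]$ be the grid obtained by replacing $Y_i$ with $\{v\}$. Put
$$\|Y\|=\sum_i|Y_i|,\qquad \operatorname{size}(Y)=\|Y\|+d\,|Y_1|.$$
The second term pays for writing down one point per row. We store a grid as $d$ sorted arrays, and a point as its $d$ positions in these arrays.

The following lemma is classical [12, 16].

**Lemma 4.** On every grid $A$, the function $f$ has a coordinatewise least minimizer $\operatorname{opt}(A)$. Suppose grids $A,B$ satisfy $x\wedge y\in A$ and $x\vee y\in B$ for all $x\in A$ and $y\in B$. Then $\operatorname{opt}(A)\le\operatorname{opt}(B)$.

*Proof.* Let $A,B$ be as stated, let $x$ minimize $f$ on $A$, and let $y$ minimize $f$ on $B$. Then $f(x\vee y)\ge f(y)$, so (M) gives $f(x\wedge y)\le f(x)$. Thus $x\wedge y$ also minimizes $f$ on $A$.

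Taking $B=A$ shows that the minimizers on $A$ are closed under $\wedge$, so there is a least one. In general we get $\operatorname{opt}(A)\le\operatorname{opt}(A)\wedge\operatorname{opt}(B)\le\operatorname{opt}(B)$. ∎

Note that if a subgrid $A'\subseteq A$ contains $\operatorname{opt}(A)$, then $\operatorname{opt}(A')=\operatorname{opt}(A)$.

Write $p_Y(a)=\operatorname{opt}(Y[1{=}a])$. By Lemma 4, $p_Y(a)$ is nondecreasing in $a$. We call the list of these points, with their $f$-values, the *chain* of $Y$.

A grid is *flat* if one of its factors is a singleton. A *flat solver of cost $\alpha\ge1$* is a Las Vegas algorithm that performs either of the following tasks on any flat grid $Y$, in expected time at most $\alpha\operatorname{size}(Y)$:

- **(V)** Given a coordinate $i$, list the minimum value of $f$ on $Y[i{=}v]$ for every $v\in Y_i$.
- **(C)** Compute the chain of $Y$.

Sections 3 and 4 prove the following reduction.

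**Proposition 5.** Let $d\ge2$ and let $f$ satisfy (M). Given a flat solver of cost $\alpha$, the chain of any grid $S$ can be computed in $O(d\alpha\operatorname{size}(S))$ expected time. The hidden constant is absolute.

## 3. Restoring one sampled coordinate

Fix a grid $S$, a coordinate $t\ge2$, and a nonempty set $R\subseteq S_t$. Let $S^R$ be $S$ with $S_t$ replaced by $R$. In this section we compute the chain of $S$ from the chain of $S^R$.

Number the rows $1,\dots,m$, and call the elements of $S_t$ *columns*. For a row $a$ and a column $v$, define
$$r(a,v)=\operatorname{opt}\bigl(S[1{=}a][t{=}v]\bigr),\qquad F(a,v)=f(r(a,v)).$$
Lemma 4 gives
$$a\le a',\ v\le v'\ \Longrightarrow\ r(a,v)\le r(a',v').\tag{1}$$

Say that $v$ *beats* $u$ in row $a$ if $F(a,v)<F(a,u)$, or if these values are equal and $v<u$. In each row this is a strict total order on the columns.

**Lemma 6.** Let $a<a'$ and $u<v$. If $v$ beats $u$ in row $a$, it does so in row $a'$. Equivalently, if $u$ beats $v$ in row $a'$, it does so in row $a$.

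*Proof.* Put $x=r(a,v)$ and $y=r(a',u)$. The point $x\wedge y$ has row $a$ and column $u$, and $x\vee y$ has row $a'$ and column $v$. If $v$ beats $u$ in row $a$, then $f(x)<F(a,u)\le f(x\wedge y)$. By (M),
$$F(a',v)\le f(x\vee y)<f(y)=F(a',u).\qquad∎$$

### 3.1 Gaps and the killing test

Let $c(a)$ be the column of $R$ that beats all other columns of $R$ in row $a$. The given chain of $S^R$ consists of the points
$$q(a)=r(a,c(a)),$$
because the least minimizer uses the smallest optimal column. In particular, $c$ is nondecreasing. Likewise $p_S(a)=r(a,v)$, where $v$ is the winner in row $a$ among all columns of $S_t$.

A column $v$ *conflicts* with row $a$ if it beats $c(a)$ in that row. No column of $R$ has a conflict. To compute the chain of $S$, it suffices to list all conflicting pairs $(a,v)$, together with $r(a,v)$ and $F(a,v)$.

Let $q(0)$ and $q(m+1)$ be the least and greatest points of $S$. For $0\le l<h\le m+1$, define the box
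$$B[l,h]=\{x\in S:\ q(l)\le x\le q(h)\}.$$

The indices $g=0,\dots,m$ are called *gaps*. The *end rows* of gap $g$ are those of $g$ and $g+1$ that lie in $\{1,\dots,m\}$. Define the weights
$$\omega_g=\|B[g,g+1]\|,\qquad \omega[l,h]=\sum_{g=l}^{h-1}\omega_g.$$

In coordinate $i$, the $m+1$ boxes $B[g,g+1]$ project to consecutive intervals that cover $S_i$ and share their endpoints. The cardinalities of these intervals sum to $|S_i|+m$. Hence, **for every choice of $R$**,
$$\sum_{g=0}^m\omega_g=\|S\|+dm=\operatorname{size}(S).\tag{2}$$

Also, $\|B[l,h]\|\le\omega[l,h]$. The box $B[l,h]$ has at most $h-l+1\le2(h-l)$ rows, and each $\omega_g\ge d$. Therefore
$$\operatorname{size}(B[l,h])\le3\,\omega[l,h].\tag{3}$$

A column $v\in S_t\setminus R$ *lies in gap $g$* if exactly $g$ rows $a$ have $c(a)<v$. Then $c(a)<v$ for the rows $a\le g$, and $c(a)>v$ for the rows $a\ge g+1$.

**Lemma 7 (killing test).** Let $v\in S_t\setminus R$ lie in gap $g$.

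(a) If $v$ conflicts with a row $a\le g$, it conflicts with all rows $a,\dots,g$. If it conflicts with a row $a\ge g+1$, it conflicts with all rows $g+1,\dots,a$. In particular, if $v$ conflicts with no end row of its gap, it has no conflicts.

(b) If $0\le l\le g<h\le m+1$ and $a$ is a row with $l\le a\le h$, then $r(a,v)\in B[l,h]$.

*Proof.* (a) Suppose $v$ conflicts with row $a$. Then $v$ beats every column of $R$ in row $a$. In particular it beats $c(a')$ in row $a$, for every row $a'$.

If $a<a'\le g$, then $c(a')<v$, and the first form of Lemma 6 shows that $v$ beats $c(a')$ in row $a'$. If $g+1\le a'<a$, then $v<c(a')$, and the second form gives the same conclusion.

(b) If $l=0$, then $q(l)\le r(a,v)$ trivially. Otherwise $l\le a$ and $c(l)<v$, so (1) gives $q(l)=r(l,c(l))\le r(a,v)$. Symmetrically, $r(a,v)\le q(h)$. ∎

### 3.2 The procedure Restore

First compute all the weights and the gap of each unsampled column. This takes $O(\operatorname{size}(S))$ time. Then perform three steps.

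**Kill.** For each gap $g$ and each of its end rows $a$, run (V) with $i=t$ on the flat grid $B[g,g+1][1{=}a]$. By Lemma 7(b), this gives $F(a,v)$ for every column $v$ lying in gap $g$. Discard each such column that conflicts with no end row of $g$.

**Rotate.** For each surviving unsampled column $v$, lying in gap $g$, do the following.

- *Left search.* If $g\ge1$ and $v$ conflicts with row $g$, try the budgets $\beta=\omega_g,2\omega_g,4\omega_g,\dots$ in turn. For each budget, scan left to find the smallest $l\in\{1,\dots,g\}$ with $\omega[l,g+1]\le\beta$. Run (C) on the flat grid $B[l,g+1][t{=}v]$. By Lemma 7(b), this gives $r(a,v)$ and $F(a,v)$ for $l\le a\le g$. Stop if $l=1$ or if $v$ does not conflict with row $l$.

- *Right search.* If $g<m$ and $v$ conflicts with row $g+1$, use the same budgets. Take the largest $h\in\{g+1,\dots,m\}$ with $\omega[g,h]\le\beta$, and run (C) on $B[g,h][t{=}v]$. Stop if $h=m$ or if $v$ does not conflict with row $h$.

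**Update.** For each row $a$, take the winner $v$ among $c(a)$ and the columns found to conflict with $a$. Output $r(a,v)$ and $F(a,v)$.

By Lemma 7(a), every conflict is found, so the output is the chain of $S$.

Let $\kappa_g$ be the number of columns of $S_t$ that conflict with at least one end row of gap $g$. These columns need not lie in gap $g$. Put
$$\Phi=\sum_{g=0}^m\omega_g\kappa_g.$$

**Lemma 8.** For fixed $S$ and $R$, Restore takes $O(\alpha(\operatorname{size}(S)+\Phi))$ expected time.

*Proof.* The answers to (V) and (C) are unique. The sequence of calls to the flat solver is therefore determined by $S$ and $R$, and we may add their expected costs.

By (2) and (3), the Kill step costs $O(\alpha\operatorname{size}(S))$.

Consider a left search for a column $v$ in gap $g$. By (3), a round with budget $\beta$ costs $O(\alpha\beta)$. This includes the scan and the later handling of its output in the Update step.

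Let $b$ be the smallest row that conflicts with $v$, and put
$$l^*=\max(1,b-1),\qquad \Omega=\omega[l^*,g+1].$$
The first budget is at most $\Omega$. A round with $\beta\ge\Omega$ has $l\le l^*$, so it ends the search. The last budget is thus less than $2\Omega$, and the whole search costs $O(\alpha\Omega)$.

Charge $O(\alpha\omega_j)$ to each gap $j=l^*,\dots,g$. Since $v$ conflicts with all rows $b,\dots,g$, each of these gaps has an end row that conflicts with $v$. Right searches are symmetric. Hence gap $j$ is charged at most $2\kappa_j$ times, and the total charge is $O(\alpha\Phi)$. ∎

### 3.3 A random sample has few conflicts

A *$\rho$-sample* of $S_t$ contains $v_0=\min S_t$, and contains every other element independently with probability $\rho$.

The weights $\omega_g$ and the counts $\kappa_g$ both depend on the sample. We handle this dependence by comparing two sampling rates, following [8].

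**Lemma 9.** If $R$ is a $\frac12$-sample of $S_t$, then $\mathbb E[\Phi]\le4\operatorname{size}(S)$.

*Proof.* A *configuration* $\sigma$ consists of a gap index $g$ and a column $u_a$ for each end row $a$ of $g$. It *occurs* for $R$ if $c(a)=u_a$ for each of these rows. Exactly one configuration occurs for each gap. We consider only configurations that occur for at least one set $R$ containing $v_0$.

The configuration $\sigma$ determines the two corners $q(g)$ and $q(g+1)$, because each is either a point $r(a,u_a)$ or a corner of $S$. So $\sigma$ determines the weight of its gap, which we call $\omega_\sigma$.

Let $D_\sigma$ be the set of the one or two columns $u_a$. Let $K_\sigma$ be the set of columns that beat $u_a$ in row $a$ for some end row $a$. Then
$$\sigma\text{ occurs}\iff D_\sigma\subseteq R\ \text{ and }\ K_\sigma\cap R=\varnothing.$$
When $\sigma$ occurs, $\kappa_g=|K_\sigma|$.

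Since $\sigma$ can occur, $K_\sigma$ is disjoint from $D_\sigma\cup\{v_0\}$. Put $\delta=|D_\sigma\setminus\{v_0\}|\le2$ and $\kappa=|K_\sigma|$. For a $\rho$-sample, $\sigma$ occurs with probability
$$\pi_\rho(\sigma)=\rho^{\delta}(1-\rho)^{\kappa}.$$
We have $\kappa(2/3)^\kappa\le1$ for all integers $\kappa\ge0$, so
$$\kappa\,\pi_{1/2}(\sigma)=2^\delta\,\kappa\,(2/3)^\kappa\,\pi_{1/4}(\sigma)\le4\,\pi_{1/4}(\sigma).$$
It follows that
$$\mathbb E[\Phi]=\sum_\sigma\omega_\sigma|K_\sigma|\,\pi_{1/2}(\sigma)\le4\sum_\sigma\omega_\sigma\,\pi_{1/4}(\sigma).$$
The last sum is the expected total gap weight for a $\frac14$-sample. By (2), it equals $\operatorname{size}(S)$. ∎

By Lemmas 8 and 9, Restore takes $O(\alpha\operatorname{size}(S))$ expected time when $R$ is a $\frac12$-sample.

## 4. The recursion

*Proof of Proposition 5.* Let $S$ have rows $1,\dots,m$. If $m=1$, then $S$ is flat and we call (C). Otherwise we proceed as follows.

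1. Let $R_1$ be the set of odd rows. For $t=2,\dots,d$, draw independent $\frac12$-samples $R_t\subseteq S_t$. For $1\le t\le d$, define
$$S^{(t)}=R_1\times S_2\times\cdots\times S_t\times R_{t+1}\times\cdots\times R_d.$$
2. Recursively compute the chain of $S^{(1)}=R_1\times\cdots\times R_d$.
3. For $t=2,\dots,d$, use Restore on coordinate $t$ to obtain the chain of $S^{(t)}$ from that of $S^{(t-1)}$. This gives $p_S(a)$ for all odd $a$.
4. For each even row $a$, call (C) on the flat grid
$$\{x\in S:\ x_1=a,\ \ p_S(a-1)\le x\le p_S(a+1)\}.$$
Here $p_S(m+1)$ means the greatest point of $S$.

By Lemma 4, the grid in step 4 contains $p_S(a)$. Hence the algorithm is correct.

Step 1 takes $O(\operatorname{size}(S))$ time, including tables that translate positions in $R_t$ to positions in $S_t$. The grids in step 4 have total size $O(\operatorname{size}(S))$, by the counting used for (2).

In step 3, the grid $S^{(t)}$ depends only on the samples $R_{t+1},\dots,R_d$, so it is independent of $R_t$. Condition on $S^{(t)}$ and apply Lemmas 8 and 9. Each call to Restore then costs $O(\alpha\operatorname{size}(S))$ in expectation.

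Put
$$\mu(S)=\sum_i(|S_i|-1)+d(m-1)=\operatorname{size}(S)-2d.$$
For $m\ge2$ we have $\mu(S)\ge d$, and hence $\operatorname{size}(S)\le3\mu(S)$. So the expected work outside step 2 is at most $Cd\alpha\,\mu(S)$, for an absolute constant $C\ge1$.

We have $|R_1|-1\le(m-1)/2$, and $\mathbb E[|R_t|-1]=(|S_t|-1)/2$ for $t\ge2$. Therefore
$$\mathbb E[\mu(S^{(1)})]\le\mu(S)/2.$$
The base case $m=1$ costs at most $\alpha(\mu(S)+2d)$. By induction on $m$, the total expected time is at most
$$2Cd\alpha\,\mu(S)+2d\alpha=O(d\alpha\operatorname{size}(S)).\qquad∎$$

## 5. Proofs of Theorems 1 and 2

*Proof of Theorem 1.* We show by induction on $d$ that the chain of a $d$-dimensional array satisfying (M) can be computed in expected time at most $\gamma_dN$, where $\gamma_d$ depends only on $d$. For $d=1$, evaluate every entry.

Let $d\ge2$, and let $Y$ be a flat grid with $|Y_j|=1$. Dropping coordinate $j$ gives a $(d-1)$-dimensional array that satisfies (M). Condition (M) is invariant under permuting coordinates. So for any $i\ne j$, the induction hypothesis gives $\operatorname{opt}(Y[i{=}v])$ for all $v\in Y_i$.

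The best of these points, with ties broken toward the smallest $v$, is $\operatorname{opt}(Y)$. This handles the case $i=j$ as well. We can thus perform both (V) and (C).

Allowing $O(d)$ overhead for reinserting the dropped coordinate, this is a flat solver of cost $\alpha=O(d\gamma_{d-1})$. Since $\operatorname{size}(X)\le(d+1)N$, Proposition 5 gives $\gamma_d=O(d^3)\,\gamma_{d-1}$. Hence $\gamma_d=d^{O(d)}$. ∎

For Theorem 2 we use SMAWK in the following form.

**SMAWK [1].** Suppose a matrix $M$ has the property that $M(a,v)<M(a,u)$ implies $M(a',v)<M(a',u)$, for all $a<a'$ and $u<v$. Then the leftmost minimum of every row can be found in time linear in the number of rows plus the number of columns.

Monge matrices have this property. They remain Monge after transposition and after adding constants to rows or columns.

*Proof of Theorem 2.* We give a flat solver of cost $O(1)$.

Let $Y_j=\{s\}$, and cut the cycle at coordinate $j$. The points of $Y$ become the paths from $s$ to a second copy $s'$ through the layers $Y_{j+1},\dots,Y_{j-1}$, with indices modulo $k$. The edge weights between consecutive layers form Monge matrices.

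Make one forward and one backward pass, applying SMAWK to each pair of consecutive layers. In $O(\|Y\|)$ time, this gives every node's distance from $s$ and distance to $s'$, as well as its smallest optimal predecessor and successor.

For (V), add the two distances at each node of layer $i$. If $i=j$, return the distance from $s$ to $s'$.

For (C) with $j\ne1$, start at each $a\in Y_1$ and follow the stored predecessors to $s$ and the stored successors to $s'$. If $j=1$, follow the predecessors from $s'$. This takes $O(k)$ time per row.

The traced point $x$ is a minimizer for its row $a$, so $x\ge p_Y(a)$. If $x$ and $p_Y(a)$ agree at a node, then the next node of $p_Y(a)$ in the direction of tracing is an optimal choice there. Since $x$ takes the smallest optimal choice, they agree at the next node too. Hence $x=p_Y(a)$.

Finally, renumber the coordinates cyclically so that $X_1$ is a smallest factor. Then $\operatorname{size}(X)=N+k|X_1|\le2N$. Proposition 5 computes the chain in $O(kN)$ expected time, and its best point is a global minimizer. ∎

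## 6. Extremal polygons

### 6.1 Tours of a cycle

Let $w(i,j)$ be defined for integers $i\le j\le i+n$, with $w(i+n,j+n)=w(i,j)$. Assume that $w$ can be evaluated in constant time and satisfies
$$w(i,j)+w(i',j')\le w(i,j')+w(i',j)\qquad(i\le i'\le j\le j'\le i+n).\tag{Q}$$

A *$k$-tour* is a nondecreasing integer sequence $(x_t)_{t\in\mathbb Z}$ with $x_{t+k}=x_t+n$. Its cost is
$$W(x)=\sum_{t=1}^kw(x_t,x_{t+1}).$$
Shifting the indices of a tour does not change its cost.

**Proposition 10.** For $3\le k\le n$, a minimum-cost $k$-tour can be found in $O(kn)$ expected time.

*Proof.* We follow the two phases of [4], using Theorem 2 for the second.

First find a tour $z$ that is optimal subject to $z_1=0$. Use the recurrence
$$D_2(j)=w(0,j),\qquad D_{t+1}(j)=\min_{0\le i\le j}\bigl(D_t(i)+w(i,j)\bigr)\qquad(0\le j\le n),$$
and trace back from $D_{k+1}(n)$. Each step is a row-minima problem with rows $j$ and columns $i$. Fill the entries with $i>j$ by formal infinities that increase with $i$. By (Q), SMAWK applies, so this phase takes $O(kn)$ time.

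The pointwise minimum and maximum of two tours are tours, and
$$W(x\wedge y)+W(x\vee y)\le W(x)+W(y).\tag{4}$$
To see this, compare the terms for each $t$. If the pairs $(x_t,x_{t+1})$ and $(y_t,y_{t+1})$ are comparable coordinatewise, the terms on the two sides agree. Otherwise one interval is nested in the other, and (Q) applies.

Let $z'_t=z_{t+1}$. Then $z\le z'$, and $z'$ is optimal among tours whose coordinate $0$ equals $0$. We claim that some optimal tour lies between $z$ and $z'$.

Take an optimal tour $x$, and shift its indices so that $x_0\le0\le x_1$. Since $(x\wedge z)_1=0$, we have $W(x\wedge z)\ge W(z)$. By (4), the tour $y=x\vee z$ is optimal.

Now $y_0\le0$, so $(y\vee z')_0=0$ and $W(y\vee z')\ge W(z')$. By (4) again, $y\wedge z'$ is optimal. It lies between $z$ and $z'$, which proves the claim.

Put $X_t=\{z_t,\dots,z_{t+1}\}$ for $1\le t\le k$. Every point of $X_1\times\cdots\times X_k$ defines a tour, of cost
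$$w(x_1,x_2)+\cdots+w(x_{k-1},x_k)+w(x_k,x_1+n).$$
Each summand is a Monge matrix by (Q), since $z_t\le z_{t+1}\le z_{t+2}\le z_t+n$. The array is thus cycle-decomposable, with $N=n+k\le2n$. Apply Theorem 2. ∎

Let $v_i$ be the vertices of $P$ in counterclockwise order, with indices modulo $n$. A $k$-tour $x$ selects the vertices $v_{x_1},\dots,v_{x_k}$, possibly with repetitions. Completing a set of fewer than $k$ vertices to $k$ distinct vertices strictly increases both its perimeter and its area. So a tour that maximizes either quantity selects $k$ distinct vertices.

### 6.2 Proof of Theorem 3 for the perimeter

Take $w(i,j)=-|v_iv_j|$. For indices as in (Q), the closed segments $v_iv_j$ and $v_{i'}v_{j'}$ have a common point $O$. Hence
$$|v_iv_j|+|v_{i'}v_{j'}|=\bigl(|v_iO|+|Ov_{j'}|\bigr)+\bigl(|v_{i'}O|+|Ov_j|\bigr)\ge|v_iv_{j'}|+|v_{i'}v_j|.$$
This is (Q). The cost of a tour is minus its perimeter, so Proposition 10 applies. ∎

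### 6.3 Proof of Theorem 3 for the area

Let $e_a=v_{a+1}-v_a$. Let $\theta_a$ be the direction angle of $e_a$, chosen to be strictly increasing with $\theta_{a+n}=\theta_a+2\pi$. The area of the cap $v_i,v_{i+1},\dots,v_j$ is
$$\operatorname{cap}(i,j)=\tfrac12\sum_{i\le a<b<j}\det(e_a,e_b).$$

Maximizing the area of a tour is the same as minimizing the sum of its caps. However, $\operatorname{cap}$ need not satisfy (Q), because its terms with $\theta_b-\theta_a>\pi$ are negative. We use instead
$$w(i,j)=\tfrac12\sum_{i\le a<b<j}\max\{0,\det(e_a,e_b)\}\ \ge\ \operatorname{cap}(i,j).$$

**The weight $w$ satisfies (Q).** The difference $w(i,j')+w(i',j)-w(i,j)-w(i',j')$ consists of exactly the terms with $i\le a<i'$ and $j\le b<j'$. All of them are nonnegative.

**The weight $w$ can be evaluated in constant time.** Let $\eta(a)$ be the least $b>a$ with $\theta_b\ge\theta_a+\pi$. For $a<b<a+n$, we have $\det(e_a,e_b)>0$ exactly when $b<\eta(a)$. Let $s(j)$ be the least $a$ with $\eta(a)\ge j$.

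Both $\eta$ and $s$ are nondecreasing, and both increase by $n$ when their argument does. They can therefore be tabulated by linear scans. With $i^*=\max(i,s(j))$, we have
$$w(i,j)=\tfrac12\sum_{a=i}^{i^*-1}\det\bigl(e_a,\,v_{\eta(a)}-v_a\bigr)+\operatorname{cap}(i^*,j).$$
The shoelace formula gives
$$\operatorname{cap}(i^*,j)=\tfrac12\Bigl(\det(v_j,v_{i^*})+\sum_{a=i^*}^{j-1}\det(v_a,v_{a+1})\Bigr).$$
After $O(n)$ preprocessing, prefix sums evaluate both expressions in constant time.

**On every side $v_iv_j$ of a maximum-area $k$-gon, $w(i,j)=\operatorname{cap}(i,j)$.** It suffices to prove $\theta_{j-1}-\theta_i<\pi$. This is trivial if $j=i+1$, so assume $j\ge i+2$.

Let $A$, $B=v_i$, $C=v_j$, $D$ be consecutive vertices of the $k$-gon, with $A=D$ if $k=3$. Put $\varphi=\angle CBv_{i+1}$ and $\psi=\angle BCv_{j-1}$. Then $\theta_{j-1}-\theta_i=\varphi+\psi$.

Measure directions from the vector $C-B$. Then $e_i$ has direction $-\varphi$, and $C-A$ has direction $-\angle BCA$. Replacing $B$ by $v_{i+1}$ changes the area of the $k$-gon by $\frac12\det(e_i,C-A)$, which has the sign of $\sin(\varphi-\angle BCA)$.

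Both angles lie in $(0,\pi)$, so optimality forces $\varphi\le\angle BCA$. Symmetrically, $\psi\le\angle CBD$. The segments $AC$ and $BD$ meet at a point $O$ off the line $BC$. Thus $\angle BCA$ and $\angle CBD$ are two angles of the triangle $BCO$, and $\varphi+\psi<\pi$ as required.

**Conclusion.** Let $A^*$ be the maximum area. We have just shown that some tour has cost exactly $\operatorname{area}(P)-A^*$. Every tour $x$ has cost at least $\operatorname{area}(P)-\operatorname{area}(x)$, because $w\ge\operatorname{cap}$. So every minimum-cost tour has area $A^*$, and Proposition 10 finds one in $O(kn)$ expected time. ∎

## 7. Remaining questions

Our bounds rely on randomization through Lemma 9. We do not know whether deterministic linear time is possible, even for $d=3$. It also remains open whether the factor $k$ in Theorems 2 and 3 can be reduced to $\log k$, which would match the bound of [7] for paths.

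## References

1. A. Aggarwal, M. Klawe, S. Moran, P. Shor, R. Wilber. Geometric applications of a matrix-searching algorithm. *Algorithmica* 2 (1987), 195–208.
2. A. Aggarwal, J. Park. Notes on searching in multidimensional monotone arrays. *FOCS* 1988, 497–512.
3. A. Aggarwal, B. Schieber, T. Tokuyama. Finding a minimum-weight $k$-link path in graphs with the concave Monge property and applications. *Discrete Comput. Geom.* 12 (1994), 263–280.
4. J. Boyce, D. Dobkin, R. Drysdale, L. Guibas. Finding extremal polygons. *SIAM J. Comput.* 14 (1985), 134–147.
5. T. M. Chan. (Near-)linear-time randomized algorithms for row minima in Monge partial matrices and related problems. *SODA* 2021.
6. S. Chandran, D. Mount. A parallel algorithm for enclosed and enclosing triangles. *Int. J. Comput. Geom. Appl.* 2 (1992), 191–214.
7. S. Chi, J. Lian. A deterministic $O(n\log n)$ algorithm for fixed-link shortest paths in concave Monge graphs. arXiv:2611.37194, 2026.
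8. K. Clarkson, P. Shor. Applications of random sampling in computational geometry, II. *Discrete Comput. Geom.* 4 (1989), 387–421.
9. K. Jin, T. Zhu, R. Luo. A technique for solving the polygon inclusion problems. arXiv:1707.04071.
10. Y. Kallus. A linear-time algorithm for the maximum-area inscribed triangle in a convex polygon. arXiv:1706.03049, 2017.
11. D. Karger, P. Klein, R. Tarjan. A randomized linear-time algorithm to find minimum spanning trees. *J. ACM* 42 (1995), 321–328.
12. P. Milgrom, C. Shannon. Monotone comparative statics. *Econometrica* 62 (1994), 157–180.
13. J. K. Park. *The Monge Array: An Abstraction and Its Applications.* PhD thesis, MIT, 1991.
14. G. Rote. The largest contained quadrilateral and the smallest enclosing parallelogram of a convex polygon. arXiv:1905.11203, 2019.
15. B. Schieber. Computing a minimum weight $k$-link path in graphs with the concave Monge property. *J. Algorithms* 29 (1998), 204–222.
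16. D. Topkis. Minimizing a submodular function on a lattice. *Oper. Res.* 26 (1978), 305–321.
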